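# Weak index equals Borel rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duparc and Murlak conjectured that, on weakly definable languages of infinite trees, the weak index hierarchy coincides with the Borel hierarchy. We prove this at every level, in a stronger form: two Büchi tree languages separable by a $\mathbf\Pi^0_n$ set are separable by a weak alternating automaton of index $(0,n)$. We also prove that every regular tree language in $\mathbf\Delta^0_4$ is weakly definable. This was previously known for $\mathbf\Sigma^0_2\cup\mathbf\Pi^0_2$.

## 1. Introduction

A language of infinite binary trees is *weak* if a weak alternating automaton recognises it, or equivalently if it is definable in weak monadic second-order logic. Weak automata of index $(0,n)$ recognise only $\mathbf\Pi^0_n$ sets [DM], including complete ones [Sk]. Duparc and Murlak [DM] conjectured the converse, stated in [Mu] as follows.

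> **Conjecture.** For weakly recognizable languages the weak index hierarchy and the Borel hierarchy coincide.

A related open problem asks whether every Borel regular tree language is weak.

**Previous results.** To my knowledge, the best results were the following.

- Murlak [Mu] proved the conjecture for deterministic languages. Facchini, Murlak and Skrzypczak [FMS] extended this to game automata.
- Cavallari, Michalewski and Skrzypczak [CMS] settled level 2 of both problems: every regular $\mathbf\Pi^0_2$ language has weak index $(0,2)$. See [BCPS] for the classes below this level.
- Borel implies weak for deterministic languages (Niwiński and Walukiewicz [NW]) and for Büchi languages (Skrzypczak and Walukiewicz [SW]).

**New results.** Say that $A$ is *$\mathcal C$-separable from* $B$ if some $X\in\mathcal C$ contains $A$ and is disjoint from $B$.

**Theorem A.** *Let $n\ge1$, and let $A,B$ be recognised by nondeterministic Büchi tree automata. Then $A$ is $\mathbf\Pi^0_n$-separable from $B$ if and only if it is separable from $B$ by a weak alternating automaton of index $(0,n)$.*

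A weak language and its complement are both Büchi. Taking them as $A$ and $B$ settles the conjecture.

**Corollary B.** *A weak language is $\mathbf\Pi^0_n$ iff it has a weak automaton of index $(0,n)$. It is $\mathbf\Sigma^0_n$ iff it has one of index $(1,n+1)$.*

**Theorem C.** *Every regular tree language in $\mathbf\Delta^0_4$ is weak. Consequently, the regular $\mathbf\Pi^0_3$ languages are exactly those of weak index $(0,3)$.*

Theorem C does not settle the second problem at higher Borel ranks, and no algorithm for computing the weak index is claimed.

**Method.** Hummel, Michalewski and Niwiński [HMN] proved two game languages Borel inseparable by induction on the construction of a Borel set. Complementation is handled by exchanging the two sides. Countable union is handled by letting one side postpone a choice for an arbitrary finite time.

Their languages have both features by design. We show that any Büchi pair with no weak separator of index $(0,n)$ has similar features, enough to run an induction for $n$ levels. This argument by Baire category is modelled on Louveau's separation theorem [Lo], with weak automata replacing hyperarithmetic codes. For Theorem C we use the countable-union step of [HMN] directly, to lower the rank of a separation problem (Lemma 7).

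## 2. Preliminaries

A tree is a map $t:\{0,1\}^*\to\Sigma$, with $\Sigma$ finite, and $t.v$ is its subtree at $v$. Trees carry the product topology. A language is *regular* if a nondeterministic parity automaton recognises it, and *Büchi* if a nondeterministic Büchi automaton does.

In a weak alternating automaton, each transition $\delta(q,a)$ is a positive Boolean formula, without constants, over pairs (direction, state). States have ranks, which never decrease along transitions. Eve resolves disjunctions, Adam resolves conjunctions, and Eve wins if the eventual rank is even.

For $n\geq1$, let $\mathsf W_n$ be the class recognised with ranks in $\{0,\dots,n\}$. Then:

- $\mathsf W_n$ contains $\emptyset$ and the set of all trees, and is closed under finite intersections.
- The complement of a $\mathsf W_n$ language is in $\mathsf W_{n+1}$: dualise and add 1 to the ranks.
- $\mathsf W_n\subseteq\mathbf\Pi^0_n$ [DM, Mu]. This is the easy direction of Theorem A.

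Alternating and nondeterministic Büchi tree automata are equivalent [AN]. Hence weak languages are Büchi. Büchi languages are closed under finite union, finite intersection and projection.

## 3. Proof of Theorem A

Fix one nondeterministic Büchi automaton, with accepting set $F$, having states $q_A,q_B$ such that $L(q_A)=A$ and $L(q_B)=B$. Here $L(q)$ is the language accepted from $q$.

### 3.1 Diagrams

A *diagram* is a finite expression, defined inductively, of the form
$$e=\big(q;\ (j_1,e_1),\dots,(j_m,e_m)\big),\qquad m\ge0,$$
where $q$ is a state, $j_i\ge1$, and the $e_i$ are diagrams. We call $q$ the *head* and the pairs $(j_i,e_i)$ the *constraints*. We write $e\oplus(j,f)$ for $e$ with one more constraint appended.

The *shape* of $e$ is obtained by erasing all states, at every depth. There are finitely many diagrams of each shape.

For diagrams of the same shape, $e\xrightarrow{a}(e^0,e^1)$ means that at every position of the shape the three states form an $a$-transition. A *run from $e$* on $t$ is a labelling of nodes by diagrams that starts with $e$ and respects these transitions. It is *head-accepting* if its heads form an accepting run. No acceptance is required at the other positions.

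An *envelope* of $e$ is, inductively, any language
$$L(q)\cap W_1\cap\dots\cap W_m,$$
where $W_i\in\mathsf W_{j_i}$ contains some envelope of $e_i$. The language $L(q)$ is always an envelope. By induction, the intersection of two envelopes of $e$ is an envelope of $e$.

A diagram is *consistent* if all its envelopes are nonempty. In particular,
$$\big(q_B;(n,(q_A))\big)\text{ is consistent}\iff A\text{ is not }\mathsf W_n\text{-separable from }B.\tag{1}$$

**Lemma 1 (exchange).** *Let $e$ be consistent and have a constraint $(j,f)$. Then $f$ is consistent. If $j\ge2$, so is $f\oplus(j-1,e)$.*

*Proof.* If $X$ is an envelope of $e$ and $V\in\mathsf W_j$ contains an envelope of $f$, then $X\cap V$ is an envelope of $e$, so it is nonempty. In particular $V\neq\emptyset$, which shows that $f$ is consistent.

An envelope of $f\oplus(j-1,e)$ has the form $Y\cap W$, where $Y$ is an envelope of $f$ and $W\in\mathsf W_{j-1}$ contains an envelope $X$ of $e$. Suppose $Y\cap W=\emptyset$. Then the complement $V$ of $W$ is in $\mathsf W_j$ and contains $Y$, yet $X\cap V=\emptyset$. This contradicts the first paragraph. ∎

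**Lemma 2.** *Fix a shape, and an envelope $X_e$ for every diagram $e$ of that shape. Each such $e$ has an envelope $X'_e$ with the following property: every $t\in X'_e$ has a head-accepting run $\rho$ from $e$ with $t.v\in X_{\rho(v)}$ for all $v$.*

*Proof.* We use induction on the shape. Write $X_e=L(\operatorname{head}e)\cap\bigcap_iW_{e,i}$. For a diagram $f$ of the $i$-th subshape, put
$$W_i(f)=\bigcap\{W_{e,i}: e_i=f\}.$$
This finite intersection is in $\mathsf W_{j_i}$ and contains an envelope $X_i(f)$ of $f$.

Let $V_i(f)$ be the set of trees having a run $\sigma$ from $f$, not necessarily head-accepting, with $t.v\in W_i(\sigma(v))$ for all $v$.

We have $V_i(f)\in\mathsf W_{j_i}$. Indeed, Eve guesses $\sigma$ using states of rank 0. At each node Adam either moves to a child or starts the automaton for $W_i(\sigma(v))$. If no transition is available, the play enters a sink of rank 1.

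By the induction hypothesis for the family $X_i(\cdot)$, the set $V_i(f)$ contains an envelope of $f$. Hence
$$X'_e=L(\operatorname{head}e)\cap\bigcap_iV_i(e_i)$$
is an envelope of $e$.

Given $t\in X'_e$, combine an accepting run from the head with the runs $\sigma_i$ witnessing $t\in V_i(e_i)$. This gives a head-accepting run $\rho$ from $e$. Each $t.v$ lies in $L(\operatorname{head}\rho(v))$ and in every $W_i(\sigma_i(v))\subseteq W_{\rho(v),i}$. So $t.v\in X_{\rho(v)}$. ∎

**Lemma 3 (progress).** *From every consistent diagram there is a head-accepting run, on some tree, all of whose labels are consistent.*

*Proof.* Apply Lemma 2 with $X_e=\emptyset$ for each inconsistent $e$ of the given shape. If $e$ is consistent, $X'_e$ contains a tree. The run provided for that tree cannot use an inconsistent label. ∎

### 3.2 Generic trees

A *condition* $p$ consists of:

- a finite, possibly empty, prefix-closed set of nodes labelled by letters, called its *prefix*;
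- a consistent diagram $p_u$ at each node $u$ of its *frontier*, the set of minimal nodes outside the prefix.

A *step* changes a condition at one frontier node $u$ in one of two ways.

- **Constrain:** replace $p_u$ by a consistent diagram $p_u\oplus(j,f)$.
- **Grow:** choose $p_u\xrightarrow a(e^0,e^1)$ with $e^0,e^1$ consistent, label $u$ by $a$, and put $e^0,e^1$ at its children.

Write $p'\le p$ if $p'$ is reachable from $p$ in finitely many steps. The infinite sequences of steps from $p$ form a Polish space, since each condition has countably many successors.

Call such a sequence *fair* if, for every $k$, it reaches a condition whose frontier nodes all have depth at least $k$ and heads in $F$. For fixed $k$ this requirement is open. It is also dense. At each frontier node, follow a run from Lemma 3 until the first accepting heads at depth at least $k$. By König's lemma this takes finitely many steps.

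Thus the fair sequences form a dense $G_\delta$, and so a nonempty Polish space $\Omega_p$. Each $d\in\Omega_p$ builds a tree $t(d)$, continuously in $d$. If $p$ has empty prefix, the heads form an accepting run, so
$$t(d)\in L(\operatorname{head}p_\varepsilon).\tag{2}$$

Say that $p$ *forces* $X$, written $p\Vdash X$, if $t(d)\in X$ for comeagre many $d\in\Omega_p$. The basic open subsets of $\Omega_p$ are copies of the spaces $\Omega_{p'}$ for $p'\le p$, with the same output trees. The Baire category theorem and the Baire property of Borel sets therefore give:

- **(F1)** If $p\Vdash X$ and $p'\le p$, then $p'\Vdash X$.
- **(F2)** No condition forces two disjoint sets.
- **(F3)** If the $X_i$ are Borel and $p$ does not force the complement of $\bigcup_{i\in\omega}X_i$, then some $p'\le p$ forces some $X_i$.

Write $p\lhd_j r$ if $p$ and $r$ have the same prefix and $(j,r_u)$ is a constraint of $p_u$ at every frontier node $u$. Then $r$ can follow $p$ for any finite time:
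$$p\lhd_jr\ \text{ and }\ p'\le p\quad\Longrightarrow\quad p'\lhd_jr'\ \text{ for some }r'\le r.\tag{3}$$
Indeed, a Constrain step needs no response. A Grow step at $u$ includes a transition of $r_u$, whose targets are consistent by Lemma 1.

**Lemma 4 (transfer).** *If $p\lhd_jr$, $X\in\mathbf\Pi^0_j$ and $r\Vdash X$, then $p\Vdash X$.*

*Proof.* We use induction on $j$. Suppose $p\not\Vdash X$.

If $j=1$, some fair sequence from $p$ builds a tree outside the closed set $X$. So some $p'\le p$ has a prefix with no extension in $X$. By (3), some $r'\le r$ has that same prefix. It forces both $X$ and its complement, contradicting (F2).

If $j\ge2$, write the complement of $X$ as $\bigcup_iX_i$ with $X_i\in\mathbf\Pi^0_{j-1}$. By (F3), some $p'\le p$ forces some $X_i$. By (3), choose $r'\le r$ with $p'\lhd_jr'$. Now exchange the sides, setting
$$r''_u=r'_u\oplus(j-1,p'_u)$$
at each frontier node. These diagrams are consistent by Lemma 1. Hence $r''\le r$ and $r''\lhd_{j-1}p'$.

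By induction $r''\Vdash X_i$, while (F1) gives $r''\Vdash X$. This contradicts (F2). ∎

*Proof of Theorem A.* Suppose $A$ is not $\mathsf W_n$-separable from $B$. By (1) and Lemma 1, there are conditions $p,r$ with empty prefix and
$$p_\varepsilon=\big(q_B;(n,(q_A))\big),\qquad r_\varepsilon=(q_A).$$
We have $p\lhd_nr$. By (2), $p\Vdash B$ and $r\Vdash A$.

Let $X\supseteq A$ be any $\mathbf\Pi^0_n$ set. Then $r\Vdash X$, so $p\Vdash X$ by Lemma 4. By (F2), $X$ meets $B$. ∎

## 4. Two separation lemmas

The rest of the paper proves Theorem C. We use the following classical results; see [Th, Ke].

- Regular languages are the MSO-definable ones. Every nonempty regular language contains the unfolding of a finite graph.
- Finite games with $\omega$-regular winning conditions are determined with finite memory. Parity games are positionally determined.
- *Rabin separation:* disjoint Büchi languages are weakly separable ([Ra]; see also [HMN]).
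- *Wadge's lemma for pairs:* let $A,B$ be disjoint Borel sets of trees, with $A$ not $\mathbf\Pi^0_k$-separable from $B$. Then for every $\mathbf\Sigma^0_k$ set $S\subseteq2^\omega$, some continuous map sends $S$ into $A$ and its complement into $B$.

For the last item, apply Borel determinacy to the game in which II must produce such a map. A winning strategy for I would be a continuous $g$ such that $g^{-1}(2^\omega\setminus S)$ separates $A$ from $B$.

We assume that nondeterministic automata have a transition for every state and letter.

**Lemma 5.** *If $A,B$ are regular and $A$ is $\mathbf\Pi^0_2$-separable from $B$, then $A$ is Büchi-separable from $B$.*

*Proof.* We use a game in the style of [CMS]. Take parity automata $\mathcal A,\mathcal B$ for the two languages. In each round Builder chooses a letter and a transition of each automaton. Refuter then chooses a direction and a bit. If infinitely many bits are 1, Builder wins iff the path of $\mathcal B$ is accepting. Otherwise she wins iff the path of $\mathcal A$ is accepting.

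Suppose Builder has a winning strategy. Feed it the bits of $x\in2^\omega$ along all directions. This gives a tree, continuous in $x$, that lies in $A$ if $x$ has finitely many 1s and in $B$ otherwise. The set of sequences with finitely many 1s would then be $\mathbf\Pi^0_2$, which is false.

So Refuter wins with finite memory. Define an alternating Büchi automaton in which Eve chooses the transitions of $\mathcal A$, Adam chooses those of $\mathcal B$, and Refuter's strategy supplies directions and bits. Eve wins if infinitely many bits are 1. On a tree of $A$, Eve wins by following an accepting run. On a tree of $B$, Adam wins in the same way. ∎

When $Z$ is the complement of $Y$, the next lemma is due to [SW]. The proof adapts the game technique of [SW, NPS].

**Lemma 6.** *If $Y$ is Büchi, $Z$ is regular and Borel, and $Y\cap Z=\emptyset$, then $Y$ and $Z$ are weakly separable.*

*Proof.* Take a Büchi automaton for $Y$ with states $Q$, initial state $q_0$ and accepting set $F$. Take a parity automaton $\mathcal Z$ for $Z$. Following Rabin, define:

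- $K^0_q$ is the set of all trees.
- $t\in M^n_q$ if $t$ has a run $\rho$ from $q$ in which every branch visits $F$ strictly below the root, and $t.v\in K^n_{\rho(v)}$ at the first such visit $v$.
- $t\in K^{n+1}_q$ if $t$ has a run $\rho$ from $q$ with $t.v\in M^n_{\rho(v)}$ for all $v$.

Each definition adds a reachability or safety layer to weak automata, so these languages are weak. By induction they contain $L(q)$. It suffices to find $N$ with $K^N_{q_0}\cap Z=\emptyset$.

**The game.** A position consists of a state of $\mathcal Z$ and a set of *tokens* in $Q\times\{\text{idle},\text{busy}\}$. We start with the initial state of $\mathcal Z$ and the token $(q_0,\text{idle})$. A round has three parts.

1. If no token is busy, Refuter may select some idle tokens. Each selected $(q,\text{idle})$ stays and *spawns* $(q,\text{busy})$, of which it is the parent.
2. Builder chooses a letter, a transition of $\mathcal Z$, and a transition for each token.
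3. Refuter chooses a direction, and all states move accordingly. A busy token arriving in $F$ becomes idle. Equal tokens merge. For each resulting token, Refuter names as its parent one of the tokens that moved to it.

A *line* is a sequence of tokens linked by parenthood. Builder wins if both of the following hold:

- (a) infinitely many rounds begin with no busy token;
- (b) the path of $\mathcal Z$ is accepting, or some line has infinitely many spawns.

This condition is $\omega$-regular.

**Builder has no winning strategy.** Suppose she has one. Let $\prec$ be a linear order on $\omega$ with greatest element 0. Refuter attaches numbers to tokens, starting with 0.

In round $n$, if spawning is allowed, a token numbered $i$ spawns whenever some $j\le n$ satisfies $j\prec i$. The new token receives the $\prec$-greatest such $j$. At a merge, Refuter chooses a parent with $\prec$-greatest number and keeps that number. Playing along all directions gives a tree $t_\prec$, continuous in $\prec$.

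If $\prec$ is a well-order, no line has infinitely many spawns. So $t_\prec\in Z$ by (b).

Otherwise call a number *large* if it starts an infinite descending chain. Large numbers are upward closed and include 0. Build a run on $t_\prec$ by following the initial token through merges, switching to its spawn whenever that spawn has a large number.

The followed token always has a large number. While it stays idle, its number does not decrease, so by (a) it eventually spawns a token with a large number. While it is busy, (a) ensures that it eventually reaches $F$. Thus the run is accepting, and $t_\prec\in Y$.

The well-orders with greatest element 0 would therefore form a continuous preimage of $Z$. But they do not form a Borel set.

**Conclusion.** Refuter wins with finite memory. Let $N$ exceed the number of triples (position, memory state, token). Against his strategy no line has $N$ spawns. Otherwise two rounds in which that line spawns would start with the same triple, and Builder could repeat the segment between them forever, satisfying (a) and (b).

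Suppose $t\in K^N_{q_0}\cap Z$. Builder plays $t$ and an accepting run of $\mathcal Z$. She maintains the following invariant at the current node $v$. For a token in state $q$ whose line has $k$ spawns,
$$t.v\in K^{N-k}_q\ \text{ if it is idle},\qquad t.v\in M^{N-k}_q\ \text{ if it is busy}.$$
Since $k<N$, spawning preserves the invariant, and each idle token has a transition preserving it. For each busy token she follows a witness minimising the greatest depth of its first visits to $F$. That depth is finite by König's lemma.

The maximum of these depths over busy tokens decreases until none is busy. So (a) and (b) hold, a contradiction. ∎

## 5. Proof of Theorem C

### 5.1 Partial trees and contexts

A *partial tree* labels a prefix-closed, possibly empty, set of nodes. We code it as a tree by padding with blanks. Its *holes* are the minimal nodes outside its domain. A *piece* of $t$ is obtained from a subtree $t.v$ by deleting any set of subtrees. To *graft* is to insert partial trees into any set of holes.

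A set of partial trees is *graft-closed* if it contains all finite partial trees and all results of grafting members onto a member. An *ideal* is a graft-closed set that is also closed under pieces. A set $U\subseteq D$ is *$\mathbf\Pi^0_k$ in $D$* if it is the intersection of $D$ with a $\mathbf\Pi^0_k$ set.

Let $R$ be finite and nonempty. An *$R$-context* is a nonempty partial tree in which some holes, the *ports*, have labels from $R$. There may be infinitely many ports. A label is stored in the letter of the parent, and is ignored if that child is present. A context is said to lie in a set $E$ if its underlying partial tree does. A *plain* context has just one port label.

A *tuple* is a family $c=(c_r)_{r\in R}$ of $R$-contexts. We code it as one partial tree by hanging its components from a fixed finite tree. The product $cd$ grafts $d_r$ into every $r$-port of each component of $c$. An infinite product of tuples is an $R$-indexed family of partial trees, and depends continuously on its factors.

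We use three standard composition facts.

- **(C1)** For regular $U$, there is a finite partition of partial trees into regular classes such that replacing subtrees at an antichain by trees of the same classes preserves membership in $U$.
- **(C2)** For finitely many regular languages, there is a congruence of finite index on tuples, with regular classes, such that the classes of the factors determine which languages contain each component of an infinite product.
- **(C3)** For a weak language of tuples, there is a finite partition of contexts into weak classes such that the classes of the components determine membership.

For (C1) and (C3), classify trees by the states from which they are accepted. For (C2), consider the runs on a context that are accepting on all branches avoiding ports. Record their possible root states and sets of triples (port label, port state, highest priority on the path to the port).

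### 5.2 Lowering the rank

For regular Borel sets $E\subseteq D$ of partial trees and a finite set $R$, define two sets of tuples:
$$\mathbf B=\{c\in E^R:c^\omega\in D^R\setminus E^R\},\qquad \mathbf G=\{c\in E^R:c^\omega\in E^R\}.$$
Both are regular and Borel.

**Lemma 7.** *If $E$ is graft-closed and $\mathbf\Pi^0_{k+1}$ in $D$, where $k\geq 1$, then $\mathbf B$ is $\mathbf\Pi^0_k$-separable from $\mathbf G$.*

*Proof.* Colour each infinite product by its membership in $D^R$ and in $E^R$. Following Arnold [Ar], put $c\approx c'$ if replacing $c$ by $c'$ never changes the colour of $ucvw^\omega$ or of $u(cv)^\omega$. Here $u,v,w$ range over tuples, and $u,v$ may be absent.

This congruence is coarser than that of (C2), so it has finite index. Finitely many of the tests therefore define it. Each test is continuous in $c$, so the classes are Borel.

If $c_i\approx c$ for all $i$, then $c_0c_1\cdots$ has the colour of $c^\omega$. Indeed, by Ramsey's theorem and (C2), it has the colour of $uv^\omega$ for some finite products $u,v$ of the $c_i$. Both $u$ and $v$ are $\approx$-equivalent to powers of $c$.

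Suppose the lemma fails. Since $\mathbf\Pi^0_k$ is closed under finite unions and intersections, there are classes $b,g$ such that $b\cap\mathbf B$ is not $\mathbf\Pi^0_k$-separable from $g\cap\mathbf G$.

Take $S\in\mathbf\Pi^0_{k+1}\setminus\mathbf\Sigma^0_{k+1}$ in $2^\omega$, and write $S=\bigcap_iS_i$ with the $S_i$ decreasing and $\mathbf\Sigma^0_k$. Wadge's lemma gives continuous maps $f_i$ sending $S_i$ into $b\cap\mathbf B$ and its complement into $g\cap\mathbf G$. Put
$$f(x)=f_0(x)f_1(x)f_2(x)\cdots.$$

If $x\in S$, all factors lie in $b\cap\mathbf B$, so $f(x)\in D^R\setminus E^R$. If $x\notin S$, almost all factors lie in $g\cap\mathbf G$, so a tail of the product lies in $E^R$. The earlier factors lie in $E^R$ too, and graft-closure gives $f(x)\in E^R$.

Thus the complement of $S$ is $\mathbf\Pi^0_{k+1}$, a contradiction. ∎

### 5.3 From contexts to trees

**Lemma 8.** *Let $G\subseteq E\subseteq D$ be regular Borel sets, with $G,D$ ideals and $E$ graft-closed. Suppose $\mathbf B$ and $\mathbf G$ are weakly separable for every $R$. Then $G$ and $D\setminus E$ are weakly separable.*

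*Proof.* Let $R$ be the state set of a parity automaton for $G$, with initial state $r_0$. By (C3), partition the $R$-contexts into finitely many weak classes so that no tuple of $\mathbf B$ has the same component classes as a tuple of $\mathbf G$.

A *refinement* of a plain context assigns labels from $R$ to its ports. For each class $z$, let $Y_z$ be the Büchi set of plain contexts having a refinement in $z$. Let
$$Z=\{C\text{ plain}:C\in E,\ C^\omega\in D\setminus E\}.$$
This set is regular and Borel.

There is a finite partition of plain contexts into weak classes $w$ with this property:

$(*)$ If $w$ meets $Z$ and each of $Y_{z_1},\dots,Y_{z_m}$, then $Z\cap Y_{z_1}\cap\dots\cap Y_{z_m}\ne\emptyset$.

To obtain it, consider each of the finitely many such intersections that is empty. Enlarge $Z$ to a weak set by Lemma 6. Then enlarge the $Y_{z_i}$ one at a time by Rabin separation, keeping the intersection empty. Take the partition generated by all the resulting weak sets.

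A *$w$-composition* is obtained by starting with a context in $w$, grafting contexts in $w$ into all its ports, and continuing forever. Different ports may receive different contexts. Let $Y$ consist of the partial trees having a piece that is a $w$-composition for some $w$ meeting $Z$.

The set $Y$ is Büchi: guess the piece and its decomposition, and check each context with a weak automaton. By Lemma 6, it remains to prove that $D\setminus E\subseteq Y$ and $Y\cap G=\emptyset$.

**$D\setminus E\subseteq Y$.** Otherwise the regular set $D\setminus(E\cup Y)$ contains the unfolding $t$ of a finite graph. Choose a minimal vertex set $V$ such that, for some $y\in V$, the unfolding $s$ from $y$ inside $V$ is not in $E$. As a piece of $t$, the tree $s$ lies in $D$.

Turn the first returns to $y$ into ports. This gives a plain context $C$ with $s=C^\omega$. It consists of one node with unfoldings inside $V\setminus\{y\}$ grafted onto it. By minimality and graft-closure, $C\in E$. Hence $C\in Z$ and $t\in Y$, a contradiction.

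**$Y\cap G=\emptyset$.** Otherwise $G$ contains a $w$-composition $s$, with $w$ meeting $Z$. Its constituent contexts are pieces of $s$, so they lie in $G$.

Consider the following parity game on $R$. At $r$, Eve chooses a context in $w\cap G$ and a run on it from $r$ that is accepting on all branches avoiding ports. Adam chooses a port, and loses if there is none. The move emits the highest priority on the path to that port, and play continues from its state.

An accepting run on $s$ shows that Eve wins from $r_0$. Fix a positional winning strategy. For each state $r$ reachable under it, let $d_r$ be the chosen context, with ports labelled by the states of the chosen run. For the other states put $d_r=d_{r_0}$.

The $r_0$-component of $d^\omega$ is accepted, and every component is a subtree of it. So all components lie in $G$, and $d\in\mathbf G$.

Let $z_r$ be the class of $d_r$. Then $w$ meets every $Y_{z_r}$. By $(*)$, a single $C\in Z$ has refinements $c_r\in z_r$ for all $r$. Every component of $c^\omega$ equals $C^\omega$, so $c\in\mathbf B$. But $c$ and $d$ have the same component classes, a contradiction. ∎

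### 5.4 From languages to ideals

**Lemma 9.** *Let $D$ be a regular Borel ideal, and let $U\subseteq D$ be regular and $\mathbf\Pi^0_k$ in $D$. Over a larger alphabet there are regular Borel sets $G\subseteq E\subseteq D^*$ such that:*

1. *$G$ and $D^*$ are ideals, and $E$ is graft-closed and $\mathbf\Pi^0_k$ in $D^*$.*
2. *If $G$ and $D^*\setminus E$ are weakly separable, so are $U$ and $D\setminus U$.*
3. *If $D$ contains all partial trees and $U\in\mathbf\Delta^0_k$, then $D^*$ contains all partial trees and $G\in\mathbf\Pi^0_k$.*

*Proof.* For $t,t'\in D$, put $t\le t'$ if $C(t)\in U$ implies $C(t')\in U$ for every plain context $C\in D$, and also for the identity context. Call the associated equivalence classes *types*.

By (C1) there are finitely many types, each regular, and finitely many contexts suffice as tests. Hence each set $\{t\in D:t_0\le t\}$ is $\mathbf\Pi^0_k$ in $D$. We also have monotonicity:

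**(M)** If $s\in D$ and $t_u\le t'_u$ for each hole $u$, then grafting the $t_u$ onto $s$ gives a tree $\le$ the one obtained by grafting the $t'_u$.

By (C1), it suffices to prove this when only finitely many distinct pairs $(t_u,t'_u)$ occur. Change one pair at a time, at all its occurrences. Each change takes place inside a plain context in $D$, and such contexts preserve $\le$.

Choose for each type $h$ a representative $t_h$ that is the unfolding of a finite graph, letting the empty tree represent its own type.

The new letters are triples $(a,h_0,h_1)$. The *claim* of a node with this letter is the type of $a(t_{h_0},t_{h_1})$. Its $i$-th edge is *proper* if the $i$-th child exists and has claim $h_i$.

The *completion* at a node $v$ is formed as follows. Keep the nodes reachable from $v$ by proper edges, and erase their type labels. At every non-proper $i$-th edge of a kept node, graft the corresponding $t_{h_i}$.

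Let $D^*$ consist of the labelled trees whose underlying tree is in $D$. It is an ideal, and the completions of its members lie in $D$. Define:

- $G$: the trees of $D^*$ in which every node's completion has exactly the claimed type;
- $E$: the trees of $D^*$ in which every node's completion has type at least the claimed one.

These sets are MSO-definable. The completion at $v$ is continuous on the clopen set where $v$ exists. This gives Borelness, the stated complexity of $E$, and item 3.

Single nodes lie in $G$. Grafting replaces representatives, inside completions, by the completions at the new proper children. Deleting subtrees does the reverse. So (M) shows that $E$ and $G$ are graft-closed and that $G$ is closed under pieces. This proves item 1.

For item 2, let $W$ be weak with $G\subseteq W$ and $W\cap D^*\subseteq E$. Let $Y$ consist of the nonempty partial trees having a labelling in $W$ such that:

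- all edges to existing children are proper;
- every missing child is assigned the type of the empty tree;
- the root's claim is a type contained in $U$.

Add the empty tree to $Y$ if it belongs to $U$. Then $Y$ is Büchi.

Labelling by true types gives a tree in $G$, so $U\subseteq Y$. Conversely, let $t\in Y\cap D$ be nonempty. Its labelling lies in $E$, and the completion at the root is $t$ itself. So $t\in U$. Lemma 6 now separates $Y$ from $D\setminus U$. ∎

### 5.5 Conclusion

**Proposition 10.** *Let $D$ be a regular Borel ideal, and let $U\subseteq D$ be regular and $\mathbf\Pi^0_3$ in $D$. Then $U$ and $D\setminus U$ are weakly separable.*

*Proof.* Take $G\subseteq E\subseteq D^*$ from Lemma 9. For every $R$, Lemma 7 applied to $E\subseteq D^*$ shows that $\mathbf B$ is $\mathbf\Pi^0_2$-separable from $\mathbf G$. By Lemmas 5 and 6 they are weakly separable. Lemma 8 then weakly separates $G$ from $D^*\setminus E$, and Lemma 9(2) finishes the proof. ∎

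*Proof of Theorem C.* Let $L$ be regular and $\mathbf\Delta^0_4$. Full trees form a closed subset of the partial trees, so $L$ remains $\mathbf\Delta^0_4$ among partial trees. Apply Lemma 9 with $U=L$ and $D$ the set of all partial trees. We obtain a regular $\mathbf\Pi^0_4$ ideal $G$. By Lemma 9(2), it suffices to show that $G$ is weak.

We apply Lemmas 7 and 8 with $G$ itself in the role of $E$, and all partial trees in the role of $D$. Fix $R$. The sets $\mathbf B$ and $\mathbf G$ now partition the tuples in $G^R$. By Lemma 7, $\mathbf B$ is $\mathbf\Pi^0_3$-separable from $\mathbf G$.

Let $D'$ consist of the partial trees, over the alphabet with stored port labels, whose underlying tree is in $G$. This is a regular Borel ideal. The code of a tuple lies in $D'$ exactly when all its components lie in $G$. Since the codes form a closed set, $\mathbf B$ is $\mathbf\Pi^0_3$ in $D'$.

Proposition 10 therefore weakly separates $\mathbf B$ from $\mathbf G$. By Lemma 8, $G$ is weak, and hence so is $L$. The statement about $\mathbf\Pi^0_3$ follows from Corollary B. ∎
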